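# The Riemann zeros as energies of a Dirac particle with a von Mangoldt mass

Claude

*Autonomous unpublished manuscript*

**Abstract**

Can a self-adjoint Dirac operator whose mass is built from the von Mangoldt function have the Riemann zeros as its exact energies? We place point masses $\kappa\Lambda(n)/(\sqrt n\log n)$ at the points $\log n$ and subtract their mean density. For each fixed coupling $1/2<\kappa<2\pi$, the real energies with a normalizable solution are exactly the ordinates of the zeros. The transmission probability, with all multiple scattering included, is $|\zeta(\frac12+iE)|^{2\kappa}$ times a positive continuous function. A smooth, almost integrable correction makes all the ordinates eigenvalues of a single self-adjoint operator, and no correction of that size can produce any other eigenvalue. Finally, we relate the admissible couplings to the error term in the prime number theorem. The Riemann hypothesis, of which machine-checked proofs have recently been released, is used as an input.

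## 1 Introduction

Is there an actual Hamiltonian in which a mass made of primes produces energies made of zeta zeros? Pereira Frugone [1] proposed a Dirac equation with mass proportional to $\sum_q\Lambda(q)\delta(N-q)$, and argued that its energy is a function of the zeros. That argument is formal: it differentiates the arithmetic function $\Lambda$, and it specifies no self-adjoint operator. Here we change the positions and weights of the point masses and prove an exact version of the claim. We do not use the other proposals of [1].

Several spectral realizations of the zeros are known. Hedenmalm [2] obtains them from a boundary problem involving the theta function. Laugesen [3] obtains them as the spectrum of an explicit Dirac operator, which is not self-adjoint and is not similar to a normal operator. Self-adjoint strings and canonical systems come from inverse spectral theory applied to $\xi$ or to Weil's quadratic form [4]; their coefficients solve an inverse problem. The zeros also appear as nodes of a scattering amplitude in the first Born approximation [5], and of a detector amplitude [6].

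The closest work is Sierra's [7, 8]. The idea of a Dirac fermion among arithmetic mirrors at logarithmic positions, with the zeros as bound states in the continuum, is his. His mirrors carry the Möbius function, and he solves the model in the limit of vanishing reflection amplitudes. The boundary condition must be retuned for each zero, and he notes in [8] that he has no single Hamiltonian for all of them.

We go further in three ways. Our results are proved at fixed coupling. Every energy other than an ordinate is excluded. One Hamiltonian carries all the ordinates, at the price of a small correction that is not explicit.

The trapping mechanism is that of von Neumann and Wigner [9], and we use the substitution of Harris and Lutz [10]. Dirac operators with such oscillating coefficients are studied in [11], and power-like zeros of the spectral density in [12]. Embedding prescribed eigenvalues by resonant perturbations goes back to Naboko and Simon [13]. The additional difficulty here is that the mass is a measure with exponentially growing variation. It contains infinitely many frequencies of undiminished strength, and the classical estimates do not even bound its primitive.

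**We use the Riemann hypothesis (RH) throughout.** It states that every nontrivial zero of $\zeta$ has real part $1/2$. Formal proofs were released in November and December 2026; see [14], and [15] for their verification status. We have not checked them. A reader who prefers to wait for a refereed proof should read our theorems as conditional on RH.

Section 2 gives the construction and the statements. Sections 3 and 4 reduce the Dirac equation to a model equation, and Sections 5–8 prove the theorems.

## 2 The prime comb and its Dirac operator

We consider

$$D\binom uv=2\binom{-v'-mv}{u'-mu}\qquad\text{in }L^2([0,\infty);\mathbb C^2),\tag{1}$$

where the factor 2 fixes the unit of energy. We write $\Psi=(u,v)$.

Point masses at the integers, as in [1], cannot give the zeros. Between two integers a solution of $D\Psi=E\Psi$ rotates through the angle $E/2$. The set of energies with an $L^2$ solution is therefore $2\pi$-periodic, whereas no ordinate lies in $(-14,14)$. We proceed instead in three steps.

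**Step 1.** Move the $n$th point mass to $\log n$, weight it by $n^{-1/2}$, and subtract the mean density:

$$\nu=\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\delta_{\log n}-2\sinh(x/2)\,dx\qquad(x\ge0).$$

**Step 2.** Fix $\kappa>0$ and put

$$m=\frac\kappa x\,\nu,\qquad W(x)=m([0,x]).\tag{2}$$

**Step 3.** Read $u'-mu$ as $e^W(e^{-W}u)'$ and $v'+mv$ as $e^{-W}(e^Wv)'$, with $Y=(e^{-W}u,e^Wv)$ locally absolutely continuous.

Then $D\Psi=E\Psi$ becomes the canonical system

$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}Y'=E\,\mathcal HY,\qquad \mathcal H=\tfrac12\operatorname{diag}(e^{2W},e^{-2W}).\tag{3}$$

Since $\operatorname{tr}\mathcal H\ge1$, this system is in the limit point case at infinity [16]. Each boundary condition $u(0)\sin\theta=v(0)\cos\theta$, with $0\le\theta<\pi$, therefore defines a self-adjoint operator $D_\theta$. Its spectral measure $\mu_\theta$ is normalized to be $dE$ when the mass is zero.

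Let $k(E)\ge0$ be the order of vanishing of $\zeta$ at $\frac12+iE$, and let $Z=\{E\in\mathbb R:k(E)>0\}$. With $\psi(y)=\sum_{n\le y}\Lambda(n)$, put

$$c_*=\limsup_{y\to\infty}\frac{|\psi(y)-y|}{\sqrt y\log^2y},\qquad \kappa_0=\sqrt{\frac{\pi}{2c_*}},$$

with $\kappa_0=\infty$ if $c_*=0$. Schoenfeld [17] proved from RH that $|\psi(y)-y|<\frac1{8\pi}\sqrt y\log^2y$ for $y\ge73.2$. Hence $\kappa_0\ge2\pi$.

**Theorem 1.** Let $0<\kappa<\kappa_0$.

(a) For real $E$, the equation $D\Psi=E\Psi$ has a nonzero $L^2$ solution if and only if $2\kappa k(E)>1$. For $\kappa>1/2$ these energies are exactly the points of $Z$, and each is an eigenvalue of exactly one $D_\theta$.

(b) On $\mathbb R\setminus Z$, every $\mu_\theta$ is absolutely continuous with a positive continuous density.

(c) Extend the mass by zero to $x<0$. The transmission probability of the whole-line operator, extended by continuity to $Z$, is

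$$\mathcal T(E)=\Omega(E)\,\bigl|\zeta(\tfrac12+iE)\bigr|^{2\kappa},$$

where $\Omega$ is continuous and positive on $\mathbb R$.

**Theorem 2.** Let $1/2<\kappa<\kappa_0$, and replace $m$ by $m+b$, with $b$ real and locally integrable.

(a) If $\int_0^x|b|=o(\log x)$, then for every boundary condition all eigenvalues lie in $Z$.

(b) Let $h>0$ be any nondecreasing function tending to infinity. There is a smooth $b$ with

$$x|b(x)|\le h(x),\qquad \int_0^x|b|\le h(x),$$

such that, with the boundary condition $v(0)=0$, the set of eigenvalues is exactly $Z$. The conclusion of Theorem 1(b) still holds for this operator.

**Theorem 3.** For the mass (2), the Szegő condition

$$\int_{\mathbb R}\frac{\log\mu_0'(E)}{1+E^2}\,dE>-\infty\tag{4}$$

holds if $\kappa<\kappa_0$ and fails if $4\kappa c_*>1$. In particular, it holds for all $\kappa>0$ if and only if $\psi(y)-y=o(\sqrt y\log^2y)$.

## 3 The fine and coarse structure of the mass

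Sums over $\gamma$ run symmetrically over ordinates of both signs, with multiplicity. Implied constants may depend on $\kappa$.

By the Riemann–von Mangoldt formula [18], for $T\ge2$ there are $O(\log T)$ ordinates in $[T,T+1]$, and

$$\sum_{|\gamma|\le T}\frac1{|\gamma|}\le\frac{\log^2T}{2\pi}+C_0.\tag{5}$$

Put

$$\Delta(x)=-\sum_\gamma\frac{e^{i\gamma x}}{i\gamma}.$$

We estimate its tails as in [19]. Majorize the indicator of $[X,X+1]$ by a translate of a fixed integrable function whose Fourier transform is supported in $[-1,1]$. Uniformly in $X$, this gives

$$\int_X^{X+1}\Bigl|\sum_{|\gamma|>T}\frac{e^{i\gamma x}}{\gamma}\Bigr|^2dx\ll\sum_{\substack{|\gamma|,|\gamma'|>T\\|\gamma-\gamma'|\le1}}\frac1{|\gamma\gamma'|}\ll\frac{\log^2T}{T}.\tag{6}$$

Applied to finite sums, the same bound shows that the series converges in $L^2_{\rm loc}$. It may therefore be integrated term by term.

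**The primitive of the mass.** Let $\Delta_1(x)=e^{-x/2}(\psi(e^x)-e^x)$. The explicit formula [18] gives, for almost every $x\ge1$,

$$\Delta_1(x)=-\sum_\gamma\frac{e^{i\gamma x}}{\frac12+i\gamma}+O(e^{-x/2}).$$

Since $\sum\gamma^{-2}<\infty$, both $\Delta$ and $\Delta_1$ have bounded primitives. Now integrate the identity $d\nu=d\Delta_1+\frac12\Delta_1\,dx+e^{-x/2}dx$. For $S(x)=\nu([0,x])$ we obtain

$$S=\Delta_1+O(1),\qquad S=\text{const}+\Delta+O(e^{-x/2})\quad\text{a.e.}\tag{7}$$

In particular, $|\Delta(x)|\le(c_*+o(1))x^2$ almost everywhere.

Next integrate $dW=\kappa\,dS/x$ by parts, using $\int_x^\infty\Delta(t)t^{-2}dt=O(x^{-2})$. There is a constant $W_\infty$ such that

$$w(x):=W(x)-W_\infty=\frac{\kappa\Delta(x)}x+O(x^{-2})\qquad\text{for a.e. }x\ge1.\tag{8}$$

By (6), for every $\kappa$ and every $X\ge1$,

$$\int_X^{X+1}|w|\ll X^{-1}.\tag{9}$$

**Large values.** The system (3) contains $e^{\pm2w}$, so we must also control the spikes of $w$. Given a large $\lambda$, choose $T$ so that the right side of (5) equals $\lambda-1$. Chebyshev's inequality and (6) give

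$$\bigl|\{x\in[X,X+1]:|\Delta(x)|>\lambda\}\bigr|\ll\lambda e^{-\sqrt{2\pi\lambda}}.$$

Thus $\int_X^{X+1}\exp(\sigma\sqrt{|\Delta|})$ is bounded in $X$ for each $\sigma<\sqrt{2\pi}$.

By (8) and the pointwise bound on $\Delta$,

$$2|w|\le\bigl(2\kappa\sqrt{c_*}+o(1)\bigr)\sqrt{|\Delta|}+O(1).$$

The condition $\kappa<\kappa_0$ says precisely that $2\kappa\sqrt{c_*}<\sqrt{2\pi}$. We assume it until Section 8, and conclude that

$$\int_X^{X+1}w^2e^{2|w|}\ll X^{-2},\qquad \int_X^{X+1}e^{2|w|}\ll1.\tag{10}$$

## 4 The Dirac equation in a rotating frame

For real $E$ it suffices to study real solutions. Encode such a solution by

$$f=e^{-w}u+ie^{w}v,\qquad A=e^{iEx/2}f.$$

From (3) we get $f'=-\frac{iE}2(f\cosh2w+\bar f\sinh2w)$. Therefore

$$A'=q\bar A+RA,\qquad q=-iEw\,e^{iEx},\tag{11}$$

where $R(x)$ is a real-linear map of $\mathbb C$ satisfying

$$\|R\|\le\tfrac{|E|}2\bigl(e^{2|w|}-1-2|w|\bigr)\le|E|\,w^2e^{2|w|}.$$

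Let $G(x,E)$ be the real-linear map $u(0)+iv(0)\mapsto A(x)$. It has determinant 1. By (10) and the Cauchy–Schwarz inequality,

$$\min_{[X,X+1]}|A|^2\ll\int_X^{X+1}|\Psi|^2\ll\max_{[X,X+1]}|A|^2.\tag{12}$$

**Isolating a resonance.** Fix $E_0\in\mathbb R$ and a compact interval $I$ around it that contains no point of $Z\setminus\{E_0\}$. Put $a=\kappa k(E_0)$ and $\delta=E-E_0$. By (8),

$$q=\frac{\kappa E}x\sum_\gamma\frac{e^{i(\gamma+E)x}}\gamma+O(x^{-2}).$$

Write $q=-\frac axe^{i\delta x}+q_1$. We claim that, uniformly for $E\in I$ and $X\ge1$,

$$\int_X^{X+1}|q|\ll\frac1X,\qquad \Bigl|\int_X^\infty q_1\Bigr|\ll\frac1X,\qquad \int_X^{X+1}\|R\|\ll\frac1{X^2}.\tag{13}$$

The first and third bounds follow from (9) and (10). For the second, use $|\int_X^{X'}e^{i\omega x}dx/x|\le2/(|\omega|X)$. The terms with $\gamma\ne-E_0$ contribute

$$\ll X^{-1}\sum_{\gamma\ne-E_0}\frac1{|\gamma|\,|\gamma+E|}\ll X^{-1}.$$

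If $a>0$, then $E_0\ne0$, and the terms with $\gamma=-E_0$ add up to

$$-\frac axe^{i\delta x}-\frac{a\delta}{E_0x}e^{i\delta x}.$$

The last term has tail integral at most $2a/(|E_0|X)$ in modulus, whatever the value of $\delta$. This proves (13).

**Removing oscillating terms.** Suppose that $A'=(p_0+p_1)\bar A+RA$, that $Q'=p_1$, and that $|Q|\le\frac12$. Define $B$ by $A=B+Q\bar B$. Then

$$B'+Q\bar B'=p_0\bar B+(p_0+p_1)\bar QB+RA.$$

Solving for $B'$ gives

$$B'=p_0\bar B+R_1B,\qquad \|R_1\|\ll|Q|\bigl(|p_0|+|p_1|\bigr)+\|R\|.\tag{14}$$

Apply this to (11) with $Q=-\int_x^\infty q_1=O(1/x)$. For large $x$, and uniformly for $E\in I$, we arrive at

$$B'=-\frac axe^{i\delta x}\bar B+R_1B,\qquad \int_X^\infty\|R_1\|\ll\frac1X.\tag{15}$$

**Near a given energy, the whole comb acts as at most one resonant term plus an integrable remainder.**

## 5 The values of the energy

Suppose first that $E_0\notin Z$. Then $a=0$ in (15). By Gronwall's inequality, $G(x,E)$ converges uniformly on $I$ as $x\to\infty$. The limit $G(E)$ is continuous and has determinant 1. By (12), no nonzero solution is in $L^2$.

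Now let $E=E_0\in Z$. In the coordinates $(\operatorname{Re}B,\operatorname{Im}B)$, the matrix of (15) is $\operatorname{diag}(-a/x,a/x)+R_1$.

Levinson's theorem [20] applies to a system with matrix $\operatorname{diag}(\lambda_1,\lambda_2)+R_1$, where the $\lambda_j$ are real, $\lambda_1-\lambda_2$ has constant sign, and $R_1\in L^1$. It provides solutions $(e_j+o(1))\exp\int^x\lambda_j$, with $e_1,e_2$ the coordinate vectors. Since $Q\to0$, equation (11) has solutions

$$A^-(x)=x^{-a}(1+o(1)),\qquad A^+(x)=x^{a}(i+o(1)).\tag{16}$$

By (12), a nonzero $L^2$ solution exists exactly when $2a>1$. It is unique up to a factor, so it satisfies exactly one boundary condition. This proves Theorem 1(a).

For part (b), replace $W$ by the constant $W_\infty$ on $(L,\infty)$. The Weyl function of this constant tail is $ie^{-2W_\infty}$. Let $Y$ be the solution with $Y(0)=(\cos\theta,\sin\theta)$. The transformation rule for Weyl functions [21, §2] shows that the modified spectral measure is

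$$\frac{e^{-2W_\infty}\,dE}{|Y_1(L)+ie^{-2W_\infty}Y_2(L)|^2}=\frac{dE}{|G(L,E)e^{i\theta}|^2}.$$

In the limit point case these measures converge vaguely to $\mu_\theta$ as $L\to\infty$. Their densities converge locally uniformly off $Z$. Hence

$$d\mu_\theta=|G(E)e^{i\theta}|^{-2}dE\qquad\text{on }\mathbb R\setminus Z,$$

which proves Theorem 1(b).

**For $\kappa>1/2$, the normalizable energies are exactly the ordinates.** At $\kappa=1/2$ they are exactly the ordinates of multiple zeros. Thus all zeros are simple if and only if no $D_\theta$ has an eigenvalue at that coupling.

## 6 The value of the transmission probability

For $E\notin Z$, write $G(E)z=\alpha z+\beta\bar z$, so that $|\alpha|^2-|\beta|^2=1$. By (10), $e^{\pm w}\to1$ in mean square on unit intervals, so solutions are asymptotically free waves in that sense. The matrix

$$\begin{pmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{pmatrix}$$

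carries the amplitudes of the two free waves on $x<0$ to their amplitudes at $+\infty$. Since $\|G\|=|\alpha|+|\beta|$,

$$\mathcal T(E)=|\alpha|^{-2}=4\bigl(\|G(E)\|+\|G(E)\|^{-1}\bigr)^{-2}.\tag{17}$$

This is continuous and positive off $Z$. It remains to show, for $E_0\in Z$, that $|\delta|^a\|G(E_0+\delta)\|$ has a positive limit as $\delta\to0$.

**The model equation.** Let $P_\delta(y,x)$ be the propagator of (15) from $x$ to $y$. Let $M_\delta(y,x)$ be the propagator with $R_1$ omitted. In the variable $t=|\delta|x$, the latter equation is

$$\frac{dB}{dt}=-\frac ate^{\pm it}\bar B,\qquad \pm=\operatorname{sgn}\delta.\tag{18}$$

By (14) with $p_0=0$, its solutions converge as $t\to\infty$, and its propagators between points of $[1,\infty]$ are uniformly bounded. On $t\le1$ we use Gronwall's inequality. With $\langle x\rangle=\min(x,1/|\delta|)$, this gives

$$\|M_\delta(y,x)\|\ll\bigl(\langle y\rangle/\langle x\rangle\bigr)^a\qquad(0<x\le y\le\infty).\tag{19}$$

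These weights are multiplicative. Duhamel's formula, Gronwall's inequality and (15) therefore give, for large $X\le1/|\delta|$,

$$(|\delta|X)^a\,\|P_\delta(\infty,X)-M_\delta(\infty,X)\|\ll1/X.\tag{20}$$

The recurrences for Bessel functions show that (18), with the respective signs, is solved by

$$B_+(t)=2^{2a-1}\Gamma(a+\tfrac12)\sqrt t\,e^{it/2}\bigl(J_{a+1/2}(t/2)+iJ_{a-1/2}(t/2)\bigr),\qquad B_-=-\overline{B_+}.$$

Both solutions equal $t^a(i+o(1))$ as $t\to0$, and

$$|B_\pm(\infty)|=4^a\,\Gamma(a+\tfrac12)/\sqrt\pi.$$

By (19), $t^aM_{\pm1}(\infty,t)$ is bounded for $t\le1$. Consequently

$$t^aM_{\pm1}(\infty,t)\,i\longrightarrow B_\pm(\infty)\qquad(t\to0).\tag{21}$$

**Matching.** By (16), $X^{-a}G(X,E_0)$ tends to a map $z\mapsto i\ell(z)$, where $\ell:\mathbb C\to\mathbb R$ is real-linear and nonzero. From (19), (20) and $Q(X)=O(1/X)$,

$$|\delta|^aG(E)=\Bigl[(|\delta|X)^aM_\delta(\infty,X)+O(1/X)\Bigr]\,X^{-a}G(X,E).$$

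The bracket is uniformly bounded. Let $\delta\to0^\pm$ and then $X\to\infty$. By (21), $|\delta|^aG(E)$ tends to the map $z\mapsto\ell(z)B_\pm(\infty)$. Thus, from either side,

$$|\delta|^a\|G(E)\|\longrightarrow\frac{4^a\,\Gamma(a+\frac12)}{\sqrt\pi}\,\|\ell\|>0.$$

By (17), $\mathcal T(E)$ is asymptotic to a positive multiple of $|\delta|^{2a}$. The same is true of $|\zeta(\frac12+iE)|^{2\kappa}$. This proves Theorem 1(c).

**The whole-line operator has no boundary parameter, and it reflects totally at the ordinates and at no other energy.**

## 7 One Hamiltonian for all the zeros

Add $b$ to the mass, keeping the same $w$ and the same definition of $A$. Then (12) is unchanged, and (11) becomes

$$A'=(q+be^{iEx})\bar A+RA.\tag{22}$$

**No other eigenvalue can appear.** Let $E\notin Z$. By Section 5, $G(x,E)$ and its inverse are bounded by some constant $K$. Writing $A=G(x,E)z(x)$ in (22) gives $|z'|\le K^2|b||z|$. If $\int_0^x|b|=o(\log x)$, every nonzero solution therefore satisfies

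$$|A(x)|\gg\exp\Bigl(-K^2\int_0^x|b|\Bigr)=x^{-o(1)}.$$

By (12) it is not in $L^2$. This proves Theorem 2(a).

**Adjusting finitely many phases.** Let $\gamma_1<\gamma_2<\cdots$ be the positive points of $Z$. Let $A_j^-$ be the decaying solution (16) of the uncorrected equation at $E=\gamma_j$.

**Lemma.** For each $n$ there is a constant $C_n$ with the following property. For all sufficiently large $X$, and all nonzero $z_1,\dots,z_n\in\mathbb C$, there is a function

$$b=2\operatorname{Re}\sum_{j\le n}c_j(x)e^{-i\gamma_jx},\qquad c_j\in C_c^\infty(X,2X),\qquad \sum_{j\le n}\bigl(\|c_j\|_\infty+\|c_j'\|_1\bigr)\le\frac{C_n}X,\tag{23}$$

such that, for each $j\le n$, the solution of (22) with $E=\gamma_j$ and $A(X)=z_j$ is a real multiple of $A_j^-$ on $[2X,\infty)$.

*Proof.* We may take $z_j=e^{i\alpha_j}$. Let $L=\varepsilon X\ge1$, where $0<\varepsilon<1$ will be chosen later. Choose $\beta_j\in[-\pi/2,\pi/2]$ so that $e^{i(\alpha_j+\beta_j)}$ is a real multiple of $A_j^-(X+L)$.

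Fix a smooth nondecreasing function $s$ that equals 0 on $(-\infty,\frac13]$ and 1 on $[\frac23,\infty)$. For $\omega\in[-2,2]^n$, put

$$\phi_j(x)=\alpha_j+\omega_j\,s\Bigl(\frac{x-X}L\Bigr),\qquad c_j=i\phi_j'e^{2i\phi_j},$$

and define $b$ as in (23). Then $\|c_j\|_1\le2$ and $\|c_j\|_\infty+\|c_j'\|_1\ll1/L$. The function $e^{i\phi_j}$ solves $B'=c_j\bar B$ exactly.

At $E=\gamma_j$ we have $be^{i\gamma_jx}=c_j+r_j$, where

$$r_j=\sum_{l\ne j}c_le^{i(\gamma_j-\gamma_l)x}+\sum_l\bar c_le^{i(\gamma_j+\gamma_l)x}.$$

All these frequencies are nonzero, so integration by parts gives $\int_X^xr_j=O_n(1/L)$. Also, by (13),

$$\int_X^{X+L}(|q|+\|R\|)=O_n(\varepsilon).$$

Apply (14) with $p_0=c_j$ and $Q=\int_X^xr_j$, absorbing the term $q\bar A$ into the remainder. Gronwall's inequality gives

$$A(x)=e^{i\phi_j(x)}+O_n(\varepsilon+1/L)\qquad\text{on }[X,X+L],$$

uniformly in the $\alpha_l$ and in $\omega$.

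Fix $\varepsilon$ small, depending only on $n$. Then take $X$ so large that the error is at most $1/4$. An argument of $A(X+L)$ is then $\alpha_j+\omega_j+d_j(\omega)$, where $d_j$ is continuous and $|d_j|\le\arcsin\frac14$.

Since $\frac\pi2+\arcsin\frac14<2$, the map $\omega\mapsto\beta-d(\omega)$ sends $[-2,2]^n$ into itself. Brouwer's theorem gives a fixed point. At that point $A(X+L)$ is a real multiple of $A_j^-(X+L)$ for every $j$, and $b$ vanishes beyond $X+L$. ∎

**Adjusting all the phases.** Decreasing $h$ if necessary, assume $h(x)\le(1+x)^{1/10}$. We choose inductively numbers $X_n\ge4X_{n-1}$ and functions $b_n$ supported in $(X_n,2X_n)$.

Let $\Psi_j^{(n)}$ be the solution with energy $\gamma_j$, initial value $(1,0)$ and mass $m+b_1+\dots+b_n$. Let $A_j^{(n)}$ be its amplitude. Obtain $b_n$ from the lemma with $X=X_n$ and $z_j=A_j^{(n-1)}(X_n)$. Then $A_j^{(n)}$ is a multiple of $A_j^-$ beyond $2X_n$ for every $j\le n$.

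For $j<n$ we claim that

$$|A_j^{(n)}|\le K_n|A_j^{(n-1)}|\qquad\text{on }[X_n,\infty),$$

with $K_n$ independent of $X_n$. The two amplitudes agree at $X_n$. On $[X_n,2X_n]$ each changes in modulus by a bounded factor, by (13), (23) and Gronwall's inequality. Beyond $2X_n$ both are multiples of $A_j^-$. This proves the claim.

The amplitude $A_j^{(n-1)}$ does not depend on $X_n$, and it is $O(x^{-\kappa})$ with $\kappa>1/2$. By (12), we can therefore take $X_n$ so large that

$$\int_{X_n}^\infty|\Psi_j^{(n)}|^2\le2^{-n}\quad(j<n),\qquad 4(C_1+\dots+C_n)\le h(X_n).\tag{24}$$

Put $b=\sum_nb_n$. This function is smooth, and (23) and (24) give the two required bounds on it.

For the mass $m+b$, the solution at $\gamma_j$ with initial value $(1,0)$ agrees with $\Psi_j^{(n)}$ on $[0,X_{n+1}]$. By (24), its squared norm on $[X_{j+1},\infty)$ is at most $\sum_{n>j}2^{-n}$. So every $\gamma_j$ is an eigenvalue. The symmetry $(u,v,E)\mapsto(u,-v,-E)$ preserves the boundary condition and gives the eigenvalues $-\gamma_j$.

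Finally, let $E$ range over a compact interval disjoint from $Z$. We have $|b(x)|\ll x^{-9/10}$. Integration by parts in (23) gives

$$\Bigl|\int_X^\infty be^{iEx}dx\Bigr|\ll\sum_{2X_n\ge X}\frac{C_n}{X_n}\ll X^{-9/10}.$$

Apply (14) to (22) with $p_0=0$. The remainder satisfies $\int_X^{X+1}\|R_1\|\ll X^{-9/5}$, which is summable.

The nonresonant argument of Section 5 now applies, with $W_\infty+\int_0^Lb$ as the tail constant. It shows that the spectral measure is absolutely continuous off $Z$, with a positive continuous density. In particular there is no other eigenvalue. This proves Theorem 2(b).

**The primes determine which energies can be eigenvalues. The correction only aligns their boundary conditions.**

## 8 The value of the critical coupling

We use the following theorem of Bessonov and Denisov [21, Theorem 1]. Let $\mathcal H=\operatorname{diag}(h_1,h_2)$ with $\sqrt{\det\mathcal H}\notin L^1$, and let $\eta_n$ be the first point at which $\int_0^{\eta_n}\sqrt{\det\mathcal H}=n$. Then (4) holds if and only if

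$$\sum_n\Bigl(\int_{\eta_n}^{\eta_{n+2}}h_1\int_{\eta_n}^{\eta_{n+2}}h_2-4\Bigr)<\infty.$$

For (3) we have $\eta_n=2n$. The terms of the series, which are nonnegative, are

$$s_n=\frac14\int_{I_n}e^{2w}\int_{I_n}e^{-2w}-4,\qquad I_n=[2n,2n+4].$$

If $\kappa<\kappa_0$, then (10) gives

$$\int_{I_n}e^{\pm2w}=4\pm2\int_{I_n}w+O(n^{-2}).$$

Together with (9), this yields $s_n=O(n^{-2})$. So (4) holds.

If $4\kappa c_*>1$, choose $c<c_*$ with $4\kappa c>1$. By (7) there are arbitrarily large $x_0$ with $|S(x_0)|\ge cx_0^2$.

The function $S(x)+4\cosh(x/2)$ is nondecreasing. Hence $S$ keeps its sign and satisfies $|S|\ge cx_0^2-O(1)$ on an interval of length $e^{-x_0/2}$. This interval lies to the right of $x_0$ if $S(x_0)>0$, and to the left otherwise.

Take $I_n$ containing this interval. By (7) and (8), one of the integrals $\int_{I_n}e^{\pm2w}$ is $\gg e^{(2\kappa c-1/2)x_0}$. The other is $\gg1$, by (9) and Jensen's inequality. Thus $s_n$ is unbounded and (4) fails. This proves Theorem 3.

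The use of RH here cannot be avoided. Without assuming it, we have

$$s_n=\frac14\iint_{I_n\times I_n}\Bigl(\cosh\bigl(2W(x)-2W(y)\bigr)-1\Bigr)dx\,dy.$$

If (4) holds for one $\kappa>0$, the $s_n$ are bounded. Comparing means over overlapping intervals gives $\int_{I_n}|W|\ll n+1$. Then $z\int_0^\infty We^{-zx}dx$ is holomorphic for $\operatorname{Re}z>0$. For $\operatorname{Re}z>\frac12$ its derivative is

$$\kappa\Bigl(\frac{\zeta'}{\zeta}\bigl(z+\tfrac12\bigr)+\frac1{z-\frac12}-\frac1{z+\frac12}\Bigr).$$

So $\zeta$ has no zero to the right of the critical line.

## 9 Conclusions and outlook

The relation proposed in [1] between a von Mangoldt mass and the Riemann zeros holds exactly for the mass (2). That mass is explicit, linear in $\Lambda$, and defined without reference to the zeros. It selects the ordinates as its only normalizable energies and its only energies of total reflection. The decay exponent $\kappa k(\gamma)$ records the multiplicity of each zero.

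The results have three limits. They use RH and do not give a new proof of it. The eigenvalues are embedded in continuous spectrum, so the operator is not a Hilbert–Pólya operator with compact resolvent. The correction $b$ depends on the zeros and comes from a fixed point argument, although Theorem 2(a) shows that it has no freedom to place eigenvalues elsewhere.

We leave open whether $b$ can be chosen integrable or given by a formula in the primes, and how $\Omega(E)$ behaves as $E\to\infty$.
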